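\documentclass{amsart}
\usepackage{amssymb}

\title[Eilenberg--Mac\,Lane suspensions]
{Vanishing ranges and Eilenberg--Mac\,Lane suspensions \\
for ordinary equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\uF}{\underline{\mathbb{F}}}
\newcommand{\uZ}{\underline{\mathbb{Z}}}
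\newcommand{\upi}{\underline{\pi}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\longto}{\longrightarrow}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
For each finite group and each virtual representation~$W$ we use Anderson
duality to find the highest degree in which $\Sigma^W H\uZ$ has nonzero
homotopy. We then determine when this suspension is an
Eilenberg--Mac\,Lane spectrum, answering a question of Kong, Krause, Liu,
Shi and Xu.
\end{abstract}

\maketitle

\section{Introduction}

The $RO(G)$-graded coefficients of ordinary equivariant cohomology have
been calculated for rather few finite groups~$G$. Geometric fixed points
readily show where the homotopy of a representation suspension begins, but
they do not directly show where it ends, since they fail to preserve
coconnectivity. In local algebra the corresponding problem is solved by
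the formula of Auslander and Buchsbaum~\cite{AB57}, in which the depth of
the ring enters as a correction term, and the depth can be read off from
the dualising complex. Our aim is to establish such a formula for the
constant Mackey functor~$\uZ$, for all finite groups, and to decide when
the beginning and the end coincide.

We work with genuine $G$-spectra, and write $|W^K|$ for the dimension of
the $K$-fixed part of $W \in RO(G)$. For a $p$-group~$P$ let $r(P)$ be its
minimal number of generators. The homotopy Mackey functors
$\upi_n(\Sigma^W H\uZ)$ are nonzero in degree $n = |W|$, and
Corollary~\ref{cor:range} shows that the lowest and highest degrees in
which they are nonzero are
\begin{equation} \label{eq:intro-range}
\min\bigl\{ |W|, \ |W^P| \bigr\}
\qquad\text{and}\qquad
\max\bigl\{ |W|, \ |W^P| - r(P) - 2 \bigr\} \,,
\end{equation}
respectively, where $P$ runs through the nontrivial subgroups of prime
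power order. Theorem~\ref{thm:range} gives the corresponding formulas with
any finite $G$-spectrum in place of~$S^W$.

Kong, Krause, Liu, Shi and Xu~\cite[Question~1.9]{KKLSX} ask for which~$W$
the suspension $\Sigma^W H\uZ$ is an Eilenberg--Mac\,Lane spectrum. The
answer, given in Theorem~\ref{thm:EM}, is that this happens precisely when
\begin{equation} \label{eq:intro-EM}
0 \le |W^C| - |W| \le 3
\end{equation}
for each cyclic subgroup $C \subset G$ of prime power order. Here we allow
the homotopy to be concentrated in any one degree. To place it in degree
zero one adds the condition $|W| = 0$. For $H\uF_p$ the criterion involves
the cyclic $p$-subgroups only, with $2$ in place of~$3$.

Several special cases were known. For $G = C_2$ the suspension
$\Sigma^{2-2\sigma} H\uZ$ realises the dual Mackey functor~$\uZ^*$, as in
the work of Ricka~\cite{Ric16}. For cyclic $p$-groups, Zeng~\cite{Zen18}
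studied the Mackey functors with constant value~$\bZ$, which he calls forms
of~$\uZ$, and their realisations as suspensions of~$H\uZ$. Both authors
make use of Anderson duality. For general~$G$, Kong, Krause, Liu, Shi and
Xu~\cite[Thms.~A--D]{KKLSX} determine when the suspension realises one of
the two particular Mackey functors $\uZ$ and~$\uZ^*$. The latter occurs
only for certain groups whose Sylow subgroups are cyclic or dihedral. On
the algebraic side, Tambara~\cite{Tam89} expressed the finitistic dimension
of cohomological Mackey functors over a field in terms of ranks of
elementary abelian subquotients, and Bouc and Webb~\cite{BW17} determined
when that category is Gorenstein. The occurrence of $r(P)$
in~\eqref{eq:intro-range} is a counterpart of Tambara's theorem.

Our argument requires no self-duality. In Section~\ref{sec:duality} we
exchange upper bounds for modules over $H\uZ$ for lower bounds involving
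the dualising module~$H\uZ^*$. Its geometric fixed points are calculated
in Section~\ref{sec:geometric}, which leads to~\eqref{eq:intro-range} in
Section~\ref{sec:ranges}. The reduction from $p$-subgroups to cyclic
subgroups is a question about characters, which is settled in
Section~\ref{sec:dimension}. In Section~\ref{sec:EM} we
deduce~\eqref{eq:intro-EM}, and list its solutions for all groups of odd
prime power order and for all elementary abelian $2$-groups.

\section{Connectivity and duality} \label{sec:duality}

\subsection{Isotropy separation}

See~\cite{GM95} for background on $G$-spectra. The geometric fixed point
functors~$\Phi^K$ preserve homotopy colimits and smash products, and
satisfy $\Phi^K \Sigma^\infty Y \simeq \Sigma^\infty Y^K$. They take finite
$G$-spectra to finite spectra, and commute with Spanier--Whitehead
duality~$D$ on these objects. In particular,
$\Phi^K S^W \simeq S^{|W^K|}$.

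\begin{notation}
For a graded abelian group $A_*$ let $\inf A_*$ and $\sup A_*$ be the
infimum and supremum of the set of~$n$ with $A_n \ne 0$. These are
$+\infty$ and~$-\infty$, respectively, if $A_* = 0$. For a spectrum or
$G$-spectrum~$M$ we define $\inf M$ and $\sup M$ in the same way, using
the homotopy groups or homotopy Mackey functors. We call $M$
\emph{$n$-connective} if $\inf M \ge n$. The homology $H_*(X; \bZ)$ of a
$G$-spectrum~$X$ means that of its underlying spectrum.
\end{notation}

Let $\cP$ be the family of proper subgroups of $K \subset G$. There is a
homotopy cofibre sequence
\begin{equation} \label{eq:separation}
(E\cP_+ \wedge M)^K \longto M^K \longto
	(\wt E\cP \wedge M)^K = \Phi^K M \,.
\end{equation}
The left hand term has a skeleton filtration whose layers are sums of
spectra $\Sigma^i M^L$, with $i \ge 0$ and $L \in \cP$. It is therefore
$n$-connective if all of these $M^L$ are. The following two lemmas are
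standard.

\begin{lemma} \label{lem:connective}
A $G$-spectrum $M$ is $n$-connective if and only if $\Phi^K M$ is
$n$-connective for each $K \subset G$.
\end{lemma}

\begin{proof}
If $M^L$ is $n$-connective for each proper subgroup $L$ of~$K$,
then~\eqref{eq:separation} shows that $M^K$ is $n$-connective if and only
if $\Phi^K M$ is. Both implications follow by induction on the order
of~$K$.
\end{proof}

\begin{lemma} \label{lem:corner}
Let $Y$ and $T$ be bounded below spectra, and suppose that each $\pi_t(T)$
is an $\bF_p$-vector space. Then
$$
\inf (Y \wedge T) = \inf H_*(Y; \bF_p) + \inf T \,.
$$
\end{lemma}

\begin{proof}
The Atiyah--Hirzebruch spectral sequence
$$
E^2_{s,t} = H_s(Y; \bF_p) \otimes \pi_t(T)
	\Longrightarrow \pi_{s+t}(Y \wedge T)
$$
converges strongly. If it is nonzero then it is concentrated in a quadrant
with a nonzero group at the corner, and this group survives.
\end{proof}

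\subsection{Anderson duality}

The \emph{Anderson dual} $I_{\bZ} M = F(M, I_{\bZ})$ of a $G$-spectrum~$M$
comes with natural short exact sequences
\begin{equation} \label{eq:uct}
0 \to \Ext(\pi^K_{m-1}(M), \bZ) \longto \pi^K_{-m}(I_{\bZ} M)
	\longto \Hom(\pi^K_m(M), \bZ) \to 0 \,,
\end{equation}
cf.~\cite{And69} and~\cite[\S2.1]{KKLSX}. The Mackey functor $\uZ$ has
value~$\bZ$ on each orbit and identity restriction maps. We have
$I_{\bZ} H\uZ \simeq H\uZ^*$, where $\uZ^*$ has value~$\bZ$ on each orbit
and identity transfer maps. Hence $H\uZ^*$ is an $H\uZ$-module, and
\begin{equation} \label{eq:dual}
I_{\bZ}(X \wedge H\uZ) \simeq DX \wedge H\uZ^*
\end{equation}
for each finite $G$-spectrum~$X$.

\begin{lemma} \label{lem:dualbound}
Suppose that each $\pi^K_m(M)$ is finitely generated. Then $\sup M \le n$
if and only if $I_{\bZ} M$ is $(-n-1)$-connective and its rationalisation
is $(-n)$-connective.
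\end{lemma}

\begin{proof}
If $\sup M \le n$ then~\eqref{eq:uct} shows that $\pi^K_{-m}(I_{\bZ} M)$
is zero for $m \ge n+2$ and finite for $m = n+1$.

Conversely, suppose that the two connectivity conditions hold, and let
$m > n$. The free abelian group $\Hom(\pi^K_m(M), \bZ)$ is a quotient of a
torsion group, so it vanishes. The group $\Ext(\pi^K_m(M), \bZ)$ embeds
in $\pi^K_{-m-1}(I_{\bZ} M) = 0$. Since $\pi^K_m(M)$ is finitely
generated, it is zero.
\end{proof}

\section{Geometric fixed points} \label{sec:geometric}

\subsection{The constant Mackey functor}

\begin{lemma} \label{lem:PhiHZ}
If the order of $K$ is divisible by two different primes, then
$\Phi^K H\uZ$ and $\Phi^K H\uZ^*$ are trivial. If $P$ is a nontrivial
$p$-group, then $\Phi^P H\uZ$ and $\Phi^P H\uZ^*$ are connective, their
homotopy groups are $\bF_p$-vector spaces, and
$\pi_0(\Phi^P H\uZ) = \bF_p$.
\end{lemma}

\begin{proof}
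Connectivity follows from Lemma~\ref{lem:connective}.
By~\eqref{eq:separation}, $\pi_0(\Phi^K H\uZ)$ is the quotient of~$\bZ$
by the transfers from proper subgroups, i.e., by the ideal generated by
their indices. This ring is zero in the first case and $\bF_p$ in the
second. All of the homotopy groups in question are modules over it.
\end{proof}

\subsection{The dualising module}

Bredon homology is formed using the transfer maps of a Mackey functor.
For~$\uZ^*$ these make up the constant covariant coefficient system, so
the Bredon chain complex of a based $K$-CW complex~$Y$ is the cellular
chain complex of its orbit space. Thus
\begin{equation} \label{eq:bredon}
\pi^K_*(Y \wedge H\uZ^*) \cong \wt H_*(Y/K; \bZ) \,.
\end{equation}
We shall apply this with $Y = \wt E\cP$.

\begin{notation}
The Frattini subgroup $\Fr(P)$ of a $p$-group~$P$ is the intersection of
its maximal subgroups. The quotient $P/\Fr(P)$ is elementary abelian of
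rank~$r(P)$, and a subgroup of~$P$ is proper if and only if its image in
this quotient is proper. For an unbased space~$A$ we write $\wt A$ for the
mapping cone of $A_+ \to S^0$.
\end{notation}

\begin{proposition} \label{prop:orbit}
Let $P$ be a $p$-group with $r(P) = r \ge 1$, and let $B_i$ be the
disjoint union of $p^{i-1}$ copies of~$BC_p$. Then
$$
\wt E\cP / P \simeq \wt B_1 \wedge \dots \wedge \wt B_r \,.
$$
\end{proposition}

\begin{proof}
Choose surjections
$$
P/\Fr(P) = V_r \longto V_{r-1} \longto \cdots \longto V_0 = 1
$$
such that $Z_i = \ker(V_i \to V_{i-1})$ has order~$p$. There are $p^{i-1}$
complements~$L$ to~$Z_i$ in~$V_i$. Let
$$
A_i = \coprod_L E(V_i/L)
\qquad\text{and}\qquad
Y_i = \wt A_1 \wedge \dots \wedge \wt A_i \,,
$$
where $E(V_i/L)$ is a free contractible $V_i/L$-CW complex. These are
$V_i$-CW complexes, and hence also $P$-CW complexes.

Each $A_i^P$ is empty, so $Y_r^P = S^0$. Let $K$ be a proper subgroup
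of~$P$, write $K_i$ for its image in~$V_i$, and take the least~$i$ with
$K_i \ne V_i$. Then $K_i$ surjects onto $V_{i-1}$, so it is a complement
to~$Z_i$, and it is contained in no other complement. Hence
$A_i^K = E(V_i/K_i)$ is contractible, and so is $Y_r^K$. It follows that
the evident maps
$Y_r \to Y_r \wedge \wt E\cP \leftarrow \wt E\cP$ are $P$-equivalences.

The group $Z_i$ acts trivially on $Y_{i-1}$, and maps isomorphically to
each $V_i/L$. Therefore $A_i/Z_i = B_i$, the residual action of $V_{i-1}$
on~$B_i$ is trivial, and
$$
Y_i/V_i \cong (Y_{i-1} \wedge \wt B_i)/V_{i-1}
	\cong (Y_{i-1}/V_{i-1}) \wedge \wt B_i \,.
$$
The result follows by induction, starting with $Y_0 = S^0$.
\end{proof}

\begin{corollary} \label{cor:depth}
With $P$ and~$r$ as above, $\inf \Phi^P H\uZ^* = r+1$, and
$$
\pi_{r+1}(\Phi^P H\uZ^*) \cong (\bZ/p)^{m(r)}
\qquad\text{where}\qquad
m(r) = \prod_{i=1}^{r-1} (p^i - 1) \,.
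$$
\end{corollary}

\begin{proof}
The lowest nonzero reduced homology group of $\wt B_1$ is $\bZ/p$, in
degree~$2$. For $i \ge 2$ that of $\wt B_i$ is free of rank $p^{i-1} - 1$,
in degree~$1$. Now use~\eqref{eq:bredon} and the K{\"u}nneth theorem.
\end{proof}

\begin{remark}
The numbers $m(r)$ also occur in Lusztig's work~\cite{Lus74} on the
homology of the Tits building with nonconstant coefficients. Holler and
Kriz~\cite{HK17} calculated the geometric fixed points of $H\uF_2$ itself,
for elementary abelian $2$-groups, and found a similar product formula for
the Poincar{\'e} series. We shall not need these results.
\end{remark}

\section{Vanishing ranges} \label{sec:ranges}

In this section a minimum or maximum involving~$P$ is taken over all
primes~$p$ and all nontrivial $p$-subgroups $P \subset G$.

\subsection{Finite $G$-spectra}

\begin{theorem} \label{thm:range}
For each finite $G$-spectrum~$X$,
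\begin{align*}
\inf (X \wedge H\uZ) &= \min \bigl\{ \inf H_*(X; \bZ), \
	\inf H_*(\Phi^P X; \bF_p) \bigr\} \\
\sup (X \wedge H\uZ) &= \max \bigl\{ \sup H_*(X; \bZ), \
	\sup H_*(\Phi^P X; \bF_p) - r(P) - 2 \bigr\} \,.
\end{align*}
\end{theorem}

\begin{proof}
The first formula follows from Lemmas~\ref{lem:connective},
\ref{lem:corner} and~\ref{lem:PhiHZ}.

For the second, let $N = DX \wedge H\uZ^*$, and let $n$ be an integer. The
homotopy groups of $X \wedge H\uZ$ are finitely generated.
By~\eqref{eq:dual} and Lemmas~\ref{lem:dualbound}
and~\ref{lem:connective}, we have $\sup(X \wedge H\uZ) \le n$ if and only
if
\begin{equation} \label{eq:test}
\inf \Phi^K N \ge -n-1
\qquad\text{and}\qquad
\inf \, (\Phi^K N)_{\bQ} \ge -n
\end{equation}
for each $K \subset G$.

For $K = 1$ the non-equivariant case of Lemma~\ref{lem:dualbound}
shows that~\eqref{eq:test} is equivalent to $\sup H_*(X; \bZ) \le n$. If
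the order of~$K$ is not a prime power, then $\Phi^K N$ is trivial and
there is no condition. If $K = P$ is a nontrivial $p$-group, then
$$
\Phi^P N \simeq D(\Phi^P X) \wedge \Phi^P H\uZ^*
$$
is rationally trivial, and Lemma~\ref{lem:corner} and
Corollary~\ref{cor:depth} give
$$
\inf \Phi^P N = - \sup H_*(\Phi^P X; \bF_p) + r(P) + 1 \,.
$$
In this case~\eqref{eq:test} says that
$\sup H_*(\Phi^P X; \bF_p) - r(P) - 2 \le n$.
\end{proof}

Without dualising, we obtain an exact connectivity statement for orbit
spaces.

\begin{proposition}
For each based $G$-CW complex~$Y$,
$$
\min_{K \subset G} \, \inf \wt H_*(Y/K; \bZ)
	= \min \bigl\{ \inf \wt H_*(Y; \bZ), \
	\inf \wt H_*(Y^P; \bF_p) + r(P) + 1 \bigr\} \,.
$$
\end{proposition}

\begin{proof}
The left hand side is $\inf(Y \wedge H\uZ^*)$, by~\eqref{eq:bredon}. So is
the right hand side, by Lemmas~\ref{lem:connective}, \ref{lem:corner}
and~\ref{lem:PhiHZ} and Corollary~\ref{cor:depth}.
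\end{proof}

\subsection{Representation spheres}

\begin{corollary} \label{cor:range}
For each $W \in RO(G)$,
\begin{align*}
\inf \Sigma^W H\uZ &= \min \bigl\{ |W|, \ |W^P| \bigr\} \\
\sup \Sigma^W H\uZ &= \max \bigl\{ |W|, \ |W^P| - r(P) - 2 \bigr\} \,.
\end{align*}
For a fixed prime~$p$ the same formulas hold for $\Sigma^W H\uF_p$, with
$P$ running through the nontrivial $p$-subgroups, and with
$|W^P| - r(P) - 1$ in the second formula.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:range} to $X = S^W$ and to $X = S^W \wedge S/p$.
\end{proof}

\begin{proposition} \label{prop:top}
Suppose that $n = \sup \Sigma^W H\uZ$ is greater than~$|W|$. Let $P$ be
minimal among the nontrivial $p$-subgroups with $|W^P| - r(P) - 2 = n$,
for some prime~$p$. Then
$$
\pi^P_n(\Sigma^W H\uZ) \cong (\bZ/p)^{m(r(P))} \,.
$$
\end{proposition}

\begin{proof}
Let $M = \Sigma^W H\uZ$ and $N = I_{\bZ} M$. By minimality and
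Corollary~\ref{cor:range}, $\sup M^K \le n-1$ for each proper subgroup~$K$
of~$P$, so $N^K$ is $(-n)$-connective. Using~\eqref{eq:uct}
and~\eqref{eq:separation} we get
$$
\Ext(\pi^P_n(M), \bZ) \cong \pi^P_{-n-1}(N)
	\cong \pi_{-n-1}(\Phi^P N)
	\cong \pi_{r(P)+1}(\Phi^P H\uZ^*) \,.
$$
Since $M$ is an $H\uZ$-module, multiplication by~$|P|$ on $\pi^P_n(M)$
factors through the underlying group $\pi_n(M) = 0$. Hence $\pi^P_n(M)$
is finite, and Corollary~\ref{cor:depth} identifies it.
\end{proof}

\begin{example}
Let $G$ be a nontrivial $p$-group with $r(G) = r$ and regular
representation~$\rho$, and let $k \ge 1$. A subgroup~$P$ of index~$p^j$ has
$r(P) \ge r - j$, and $k p^j \ge k + j$. Hence
$$
\sup \Sigma^{-k\rho} H\uZ = \max \bigl\{ -k|G|, \ -k-r-2 \bigr\} \,.
$$
This sharpens, for groups with many generators, the vanishing of
low-dimensional cohomology that underlies the gap theorem of Hill, Hopkins
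and Ravenel~\cite{HHR16}.
\end{example}

\section{Dimension functions} \label{sec:dimension}

\subsection{Averaged characters}

\begin{definition}
For $W \in RO(G)$ let $\delta(K) = |W^K| - |W|$. We call $W$
\emph{admissible} if $0 \le \delta(C) \le 3$ for each cyclic subgroup
$C \subset G$ of prime power order.
\end{definition}

The function~$\delta$ is unchanged by adding trivial representations, so
in this section we assume that $|W| = 0$. The non-real eigenvalues of an
orthogonal matrix come in pairs, so the character
$\det W \colon G \to \{\pm1\}$ satisfies
\begin{equation} \label{eq:det}
(\det W)(g) = (-1)^{\delta\gen{g}} \,.
\end{equation}
If $K$ has odd order then its nontrivial irreducible real representations
are even-dimensional, so $\delta(K)$ is even.

Let $\psi(g)$ be the mean value of the character of~$W$ on the generators
of $\gen{g}$. Then $\psi(1) = 0$, and
\begin{equation} \label{eq:mean}
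\delta(K) = \frac{1}{|K|} \sum_{g \in K} \psi(g) \,.
\end{equation}
If $g$ has $p$-power order, then comparison of the cases $K = \gen{g}$ and
$K = \gen{g^p}$ gives
\begin{equation} \label{eq:psi}
\psi(g) = \frac{p \, \delta\gen{g} - \delta\gen{g^p}}{p-1} \,.
\end{equation}
If $L$ is normal in~$K$ with $K/L \cong C_p \times C_p$, and
$K_0, \dots, K_p$ are the intermediate subgroups, then the sets
$K_i \setminus L$ partition $K \setminus L$. Hence~\eqref{eq:mean} gives
Borel's formula~\cite{Bor60}
\begin{equation} \label{eq:borel}
\delta(L) + p \, \delta(K) = \delta(K_0) + \dots + \delta(K_p) \,.
\end{equation}

\begin{lemma} \label{lem:odd}
If $p$ is odd, $P$ is a $p$-group and $W \in RO(P)$ is admissible, then
$\delta(K) \in \{0, 2\}$ for each $K \subset P$.
\end{lemma}

\begin{proof}
This holds for cyclic~$K$, by parity. Hence $-1 \le \psi(g) \le 3$ for
all~$g$, by~\eqref{eq:psi}. By~\eqref{eq:mean} the even integer
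$\delta(K)$ satisfies the same bounds.
\end{proof}

\subsection{The prime $2$}

\begin{lemma} \label{lem:even}
Let $P$ be a $2$-group, let $W \in RO(P)$ be admissible, and let
$K \subset P$.
\begin{enumerate}
\item
If $\det W$ is trivial on~$K$, then $-1 \le \delta(K) \le 3$.
\item
If $\det W$ is nontrivial on~$K$, then $0 \le \delta(K) \le 4$.
\item
If $\delta(C) \le 2$ for each cyclic subgroup~$C$, then $\delta(K) \le 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi(g) = 2 \delta\gen{g} - \delta\gen{g^2}$, where
$\delta\gen{g^2} \in \{0, 2\}$ by~\eqref{eq:det}. If $(\det W)(g) = 1$
then $\delta\gen{g} \in \{0, 2\}$ and $-2 \le \psi(g) \le 4$, and both
inequalities are strict for $g = 1$. Otherwise
$\delta\gen{g} \in \{1, 3\}$ and $0 \le \psi(g) \le 6$.

By~\eqref{eq:mean} we get $-2 < \delta(K) < 4$ in case~(1). In case~(2)
half of the elements of~$K$ are of each kind, so $-1 < \delta(K) < 5$. In
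case~(3) we have $\psi(g) \le 4$ for all~$g$, and $\psi(1) = 0$, so
$\delta(K) < 4$.
\end{proof}

It remains to exclude the value~$-1$. For this we need the fact that $W$
is an integral combination of real representations.

\begin{proposition} \label{prop:nonneg}
If $P$ is a $2$-group and $W \in RO(P)$ is admissible, then
$\delta(K) \ge 0$ for each $K \subset P$.
\end{proposition}

\begin{proof}
Suppose not. Restricting to a minimal counterexample, we may assume that
$\delta(P) < 0$ and that $\delta$ is non-negative on the proper subgroups.
Then $P$ is not cyclic. By Lemma~\ref{lem:even} and its proof, $\det W$ is
trivial, $\delta(P) = -1$, $\psi \ge -2$, and $0 \le \delta(K) \le 3$ for
each proper subgroup~$K$.

We first show that $\psi = -2$ outside of $F = \Fr(P)$. Let $L$ be any
normal subgroup with $P/L \cong C_2 \times C_2$, with intermediate
subgroups $K_0$, $K_1$ and~$K_2$. By~\eqref{eq:borel},
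$$
\delta(L) = 2 + \delta(K_0) + \delta(K_1) + \delta(K_2) \,.
$$
Since $\delta(L) \le 3$, some $\delta(K_i)$ is zero. The mean value
of~$\psi$ on $K_i \setminus L$ is $2 \delta(K_i) - \delta(L)$, and this is
at least~$-2$, so $\delta(L) \le 2$. Hence $\delta(L) = 2$ and all three
$\delta(K_i)$ vanish. The mean value of $\psi$ on $P \setminus L$ is
therefore~$-2$, which forces $\psi = -2$ on that set. Each element of
$P \setminus F$ lies outside of some such~$L$, so our claim follows.
Moreover, \eqref{eq:mean} now gives $\delta(F) = 2^{r(P)} - 2$. Thus
$r(P) = 2$ and $\delta(F) = 2$.

Since $\delta(1) = 0$, we can choose $M$ to be maximal among the normal
subgroups of~$P$ that are contained in~$F$ and satisfy
$\delta(M) \not\equiv 2 \bmod 4$. Note that $M \ne F$. Write
$W = \sum a_\lambda \lambda$ in terms of the irreducible real
representations, and for each normal subgroup $N$ of~$P$ contained in~$F$
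let
$$
e(N) = \sum_{F \cap \ker \lambda = N} a_\lambda |\lambda| \,.
$$
Then $\delta(N)$ is the sum of the $e(N')$ with $N \subset N' \subset F$,
and $e(F) = 2$. By descending induction and the maximality of~$M$ we get
$e(N) \equiv 0 \bmod 4$ for all~$N$ strictly between $M$ and~$F$. Hence
$e(M) \not\equiv 0 \bmod 4$.

It follows that there is an irreducible real representation~$\lambda$ with
$F \cap \ker \lambda = M$ whose dimension is not divisible by~$4$. This
dimension is a power of~$2$. It is not~$1$, because $F$ acts trivially on
each real line and $M \ne F$. Thus $\lambda \colon P \to O(2)$.

We next find $g \in P \setminus F$ with $\lambda(g)^2 = 1$. If the image
of~$\lambda$ contains a reflection, let $g$ map to it. Then $g \notin F$,
since $\det \lambda$ is trivial on~$F$. Otherwise the image is cyclic.
Since $P/F$ is not cyclic, we can then take
$g \in \ker \lambda \setminus F$.

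In either case $g^2 \in F \cap \ker \lambda = M$, so $K = M \cup gM$ is a
subgroup, and it is proper because it lies in $\gen{g} F$. We have
$\psi = -2$ on~$gM$, and~\eqref{eq:mean} gives
$$
\delta(M) = 2 + 2 \delta(K) \,.
$$
Since $\delta(K) \ge 0$ and $\delta(M) \le 3$, we conclude that
$\delta(M) = 2$. This contradicts the choice of~$M$.
\end{proof}

\section{Eilenberg--Mac\,Lane suspensions} \label{sec:EM}

\subsection{All finite groups}

\begin{theorem} \label{thm:EM}
For a finite group~$G$ and $W \in RO(G)$ the following are equivalent.
\begin{enumerate}
\item
The homotopy Mackey functors of $\Sigma^W H\uZ$ are concentrated in a
single degree, which is then~$|W|$.
\item
$0 \le |W^P| - |W| \le r(P) + 2$ for each subgroup~$P$ of prime power
order.
\item
$0 \le |W^C| - |W| \le 3$ for each cyclic subgroup~$C$ of prime power
order.
\end{enumerate}
\end{theorem}

\begin{proof}
The underlying spectrum is $\Sigma^{|W|} H\bZ$, so (1) holds if and only
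if $\inf \Sigma^W H\uZ = |W| = \sup \Sigma^W H\uZ$. By
Corollary~\ref{cor:range} this is equivalent to~(2). Clearly (2)
implies~(3).

Assume~(3), and let $P$ be a nontrivial $p$-subgroup. If $P$ is cyclic
there is nothing to prove. Otherwise $r(P) + 2 \ge 4$, while
$0 \le \delta(P) \le 4$ by Lemma~\ref{lem:odd} for $p$ odd, and by
Lemma~\ref{lem:even} and Proposition~\ref{prop:nonneg} for $p = 2$.
\end{proof}

\begin{theorem} \label{thm:EMp}
The homotopy Mackey functors of $\Sigma^W H\uF_p$ are concentrated in a
single degree if and only if $0 \le |W^C| - |W| \le 2$ for each cyclic
$p$-subgroup $C \subset G$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:range} the condition is that
$0 \le \delta(P) \le r(P) + 1$ for each $p$-subgroup~$P$. If this holds
for the cyclic ones, then $0 \le \delta(P) \le 3$ for all~$P$, by
Lemmas~\ref{lem:odd} and~\ref{lem:even}(3) and
Proposition~\ref{prop:nonneg}. This suffices when $r(P) \ge 2$.
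\end{proof}

\begin{corollary} \label{cor:forms}
Let $W$ be admissible with $|W| = 0$, and let
$\underline M = \upi_0(\Sigma^W H\uZ)$. Let $C$ run through the cyclic
subgroups of prime power order.
\begin{enumerate}
\item
The values of $\underline M$ are all torsion free if and only if each
$\delta(C) \le 2$.
\item
The values of $\underline M$ are all infinite cyclic if and only if each
$\delta(C) \in \{0, 2\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Mackey functor $\upi_1(\Sigma^W H\uF_p)$ is the kernel of~$p$
on~$\underline M$, so (1) follows from Theorem~\ref{thm:EMp}. Restriction
identifies $\underline M(G/K) \otimes \bQ$ with the $K$-invariants in
$\underline M(G/1) \otimes \bQ \cong \bQ$, on which $G$ acts through
$\det W$. Hence all values have rank~$1$ if and only if $\det W$ is
trivial. By~\eqref{eq:det} this means that each $\delta(C)$ is even.
\end{proof}

To list the resulting $G$-spectra we use the theorem of Kong, Krause, Liu,
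Shi and Xu~\cite[Thm.~D(1)]{KKLSX} that $\Sigma^V H\uZ \simeq H\uZ$ if and
only if $|V| = 0$ and $|V^C| = 0$ for each cyclic subgroup~$C$ of prime
power order. The equivalence classes of Eilenberg--Mac\,Lane suspensions
in degree zero therefore correspond to the functions $C \mapsto \delta(C)$
that come from admissible~$W$. There are finitely many of these, and we
write $\nu(G)$ for their number.

\begin{lemma} \label{lem:sign}
The admissible $W$ with $|W| = 0$ are precisely the sums
$W' + 1 - \sigma$, where $\sigma$ is a real line and $W'$ is admissible,
with $|W'| = 0$ and $\det W'$ trivial. Here $\sigma = \det W$.
\end{lemma}

\begin{proof}
By~\eqref{eq:det}, subtracting $1 - \det W$ from~$W$ replaces each
$\delta(C)$ with $2 \lfloor \delta(C)/2 \rfloor$.
\end{proof}

\begin{example} \label{ex:cyclic}
Let $G = C_{p^n}$ with $n \ge 1$. For $0 \le i < n$ let $\lambda_i$ be a
representation by plane rotations, with kernel of order~$p^i$. For
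$W = 2 - \lambda_i$ we have $\delta(C_{p^j}) = 2$ if $j > i$, and
$\delta(C_{p^j}) = 0$ otherwise. Integral combinations of these realise
every even-valued function with $\delta(1) = 0$. Hence
$\nu(C_{p^n}) = 2^n$ for $p$ odd, in agreement with~\cite{Zen18}, while
$\nu(C_{2^n}) = 2^{n+1}$.
\end{example}

\subsection{Groups of odd prime power order}

For these groups every example comes from a cyclic quotient.

\begin{theorem} \label{thm:oddgroups}
Let $P$ be a $p$-group, with $p$ odd, and let $W \in RO(P)$ be admissible
with $|W| = 0$. Then $\Sigma^W H\uZ \simeq \Sigma^{V} H\uZ$, where $V$ is
inflated from an admissible virtual representation of a cyclic quotient
of~$P$. Moreover,
$$
\nu(P) = 1 + \sum_{n \ge 1} 2^{n-1} c_n \,,
$$
where $c_n$ is the number of normal subgroups $N \subset P$ with
$P/N \cong C_{p^n}$.
\end{theorem}

\begin{proof}
Recall from Lemma~\ref{lem:odd} that $\delta$ takes values in $\{0, 2\}$.
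We show, by induction on~$|P|$, that there is a normal subgroup~$N$ with
$P/N$ cyclic and $\delta(K) = \delta(KN)$ for all~$K$. We can then take
$V = W^N$.

If $P$ is not cyclic, then it has a noncyclic abelian normal
subgroup~\cite[Thm.~5.4.10]{Gor80}, and hence a normal subgroup
$E \cong C_p \times C_p$. By~\eqref{eq:borel}, the number of subgroups
$Z \subset E$ of order~$p$ with $\delta(Z) = 0$ is either $1$ or~$p+1$.
They are permuted by conjugation, so one of them is normal in~$P$, and
therefore central. Fix this~$Z$.

We claim that $\delta(K) = \delta(KZ)$ for all~$K$. A minimal
counterexample~$K$ is nontrivial and meets $Z$ trivially. Let $L$ have
index~$p$ in~$K$, so that $\delta(L) = \delta(LZ)$ and
$KZ/L \cong C_p \times C_p$. The intermediate subgroups are $LZ$ and
$p$~others, one of which is~$K$. By~\eqref{eq:borel}, $\delta(KZ)$ is the
mean value of $\delta$ on these $p$~others. All values lie in $\{0, 2\}$,
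so they are equal, which proves the claim. Now apply the inductive
hypothesis to $W^Z \in RO(P/Z)$.

The normal subgroups~$N$ with $\delta(K) = \delta(KN)$ for all~$K$ are
closed under products, so there is a largest one, and its quotient is
cyclic. A subgroup~$N$ with this property and with $P/N \cong C_{p^n}$,
where $n \ge 1$, is the largest one if and only if the induced function
takes the value~$2$ on $C_p \subset P/N$. By Example~\ref{ex:cyclic} there
are $2^{n-1}$ such functions. Distinct functions on the subgroups of~$P$
differ on some cyclic subgroup, by \eqref{eq:mean} and~\eqref{eq:psi}.
Adding the zero function gives the stated count.
\end{proof}

\subsection{Elementary abelian $2$-groups}

At the prime~$2$ there are further examples, which come neither from
cyclic nor from dihedral quotients.

\begin{proposition} \label{prop:elementary}
Let $G = (C_2)^r$ with $r \ge 1$. The admissible $W \in RO(G)$ with
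$|W| = 0$ and $\det W$ trivial are those of the form
$$
2 - 2 \sigma_0
\qquad\text{or}\qquad
2 - \sigma_0 - \sigma_1 - \sigma_2 + \sigma_0 \sigma_1 \sigma_2 \,,
$$
where $\sigma_0$, $\sigma_1$ and $\sigma_2$ are distinct real lines,
possibly trivial. Hence
$$
\nu(G) = 4^r \Bigl( 1 + \frac{(2^r - 1)(2^{r-1} - 1)}{3} \Bigr) \,.
$$
\end{proposition}

\begin{proof}
The character of~$W$ takes the value $2 \delta\gen{g}$ at~$g$. The
conditions therefore say that $U = 2 - W$ has dimension~$2$, and that all
of its character values are~$\pm2$. In this case the multiplicities of the
real lines in~$U$ have sum~$2$, and their squares have sum~$4$. Hence
$U = 2 \sigma_0$ or $U = \sigma_0 + \sigma_1 + \sigma_2 - \sigma_3$, with
four distinct lines. A sum of four signs equals $\pm2$ if and only if
their product is~$-1$, so in the second case the condition is that
$\sigma_3 = \sigma_0 \sigma_1 \sigma_2$.

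There are $2^r$ solutions of the first kind. One of the second kind is
given by the choice of~$\sigma_3$ and of the subgroup
$\{\sigma_i \sigma_3\}$ of order~$4$ in the character group, and there are
$(2^r - 1)(2^{r-1} - 1)/3$ such subgroups. Lemma~\ref{lem:sign}
contributes another factor~$2^r$.
\end{proof}

\begin{example}
If $\sigma_0$, $\sigma_1$ and $\sigma_2$ generate the character group of
$G = (C_2)^3$, then
$$
\Sigma^{2 - \sigma_0 - \sigma_1 - \sigma_2 + \sigma_0 \sigma_1 \sigma_2} H\uZ
$$
is an Eilenberg--Mac\,Lane spectrum whose Mackey functor has value~$\bZ$
on every orbit, by Corollary~\ref{cor:forms}. It is not equivalent to a
suspension by any virtual representation inflated from a proper quotient
of~$G$.
\end{example}

\end{document}
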